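\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pp}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{Rk}{Remark}

\newcommand\T{\mathbb T}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}

\title{Exact memory limits of linear recurrent networks\\ with complex and with real eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear recurrent network with $S$ states is asked to return the input it received $K$ steps earlier. The fraction of the input variance that it can recall has been known only up to a constant factor. We determine this fraction as $K\to\infty$ with $S/K\to\alpha<1$, for every stationary input with a bounded, log-integrable spectral density. For white noise it equals $\alpha$, but only $\arcsin(\alpha)/\pi$ if the state matrix has real eigenvalues. Real eigenvalues therefore cost a factor $\pi$ in small networks, and they cannot recall half of the variance for any $\alpha<1$. We also characterize all the limiting memory curves of linear networks. The proofs use the Bessel inequality to reduce the problem to the time-frequency analysis of an all-pass filter.
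\end{abstract}

\section{Introduction}

A linear recurrence compresses the past of a signal into a vector of fixed dimension. This is the memory mechanism of linear reservoirs \cite{Jaeger,WLS}, of Legendre memory units and HiPPO \cite{LMU,HiPPO}, and of the state space layers used in sequence models \cite{S4,LRU}. The basic test of such a memory is to reproduce the input with a delay $K$ larger than the number $S$ of states.

Let $M(k)$ be the fraction of the input variance that the best linear readout recalls at lag $k$. For white noise, Jaeger \cite{Jaeger} proved that $M$ is nonincreasing and that $\sum_kM(k)\le S$. Gonon, Grigoryeva and Ortega \cite{GGO} extended the bound on the sum to correlated inputs. Networks designed for long and accurate memory were studied in \cite{WLS,HS}.

The closest work to ours is that of Fran\c{c}ois, Orvieto and Bach \cite{FOB}, who optimize the network for one prescribed lag. For white noise they prove $M(K)\le S/(K+1)$, and they construct filters that reach about half of this value when $1\ll S\ll K$. For a first order autoregressive input with parameter $\rho$, they bound $M(K)$ by $3S/(K(1-\rho))$. This gives the order of magnitude of the optimum and leaves its value open.

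A related question is whether complex eigenvalues are needed, since widely used architectures restrict them to be real \cite{Mamba}. Ran-Milo et al.\ \cite{RM} showed that a real diagonal model can imitate a delay only if its dimension or its parameters are exponentially large. That result does not say what a real network can do when the size of its parameters is free. To our knowledge, the exact number of states lost to the restriction was unknown.

We answer both questions. An unrestricted network can, at best, recall perfectly the most energetic fraction $S/K$ of the frequencies. A network with real eigenvalues is confined to two arcs, centred at the frequencies $0$ and $\pi$, which together cover a fraction $\arcsin(S/K)/\pi$ of the circle. Both statements follow from a description of all the memory curves that large networks can produce. We also show that coefficients varying in time, independently of the input, do not improve the unrestricted optimum.

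The tools are classical. We use model spaces \cite{GMR}, as well as semiclassical measures in the sense of \cite{Gerard,LP}, for which we prove the few facts that we need.

\emph{Notation.} We write $\T=\R/2\pi\mathbb Z$, $d\sigma=d\theta/2\pi$ and $z=e^{i\theta}$. The norm of $L^2(\sigma)$ is $\|\cdot\|$. For $f\in L^2(\sigma)$, we set $\hat f(j)=\int f\bar z^j d\sigma$, $f_{\le k}=\sum_{j\le k}\hat f(j)z^j$ and $f_{>k}=f-f_{\le k}$. The Hardy space $H^2$ consists of the $f$ such that $\hat f(j)=0$ for $j<0$. Primes denote derivatives in $\theta$. The Poisson kernel is $P_a(\theta)=(1-|a|^2)/|1-ae^{i\theta}|^2$.

\emph{Outline.} Section~\ref{Problem} defines the problem and Section~\ref{Tools} develops the tools. The theorems are stated and proved in Section~\ref{Results}, and Section~\ref{Example} evaluates them on an example.

\section{Problem Description}\label{Problem}

\subsection{The network and its input}

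The input $(u_n)_{n\in\mathbb Z}$ is a real, centred, stationary process with $\E\, u_nu_{n+k}=\int z^k\,\Gamma\,d\sigma$. Its spectral density $\Gamma$ is even, and we assume throughout that
\[
\int\Gamma\,d\sigma=1,\qquad \Gamma\in L^\infty,\qquad \log\Gamma\in L^1 .
\]
Then $\Gamma=|\phi|^2$ for a bounded outer function $\phi\in H^2$ with real coefficients. White noise corresponds to $\Gamma=\phi=1$.

A network of dimension $S$ is the stationary solution of
\begin{equation}\label{net}
x_n=Ax_{n-1}+b\,u_n ,
\end{equation}
where $b\in\C^S$ and $A\in\C^{S\times S}$ has spectral radius less than one. We call the network real if it is similar to one with real $A$ and $b$.

\subsection{Transfer functions}

A readout $c^\top x_n$, with $c\in\C^S$, has the transfer function $H(z)=c^\top(I-zA)^{-1}b$, and
\begin{equation}\label{err}
\E|c^\top x_n-u_{n-k}|^2=\|(H-z^k)\phi\|^2 .
\end{equation}

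\begin{Lem}\label{model}
The transfer functions of all readouts form the space $\mathcal H_B=H^2\ominus BH^2$, where
\[
B(z)=\prod_{j=1}^d\frac{z-\bar a_j}{1-a_jz},
\]
$d\le S$, and the $a_j$ are eigenvalues of $A$. If $A=\operatorname{diag}(a_1,\dots,a_S)$ has distinct entries and $b=(1,\dots,1)^\top$, then $d=S$.
\end{Lem}

\begin{proof}
The backward shift $H\mapsto(H-H(0))/z$ replaces $c^\top$ by $c^\top A$. The transfer functions thus form an invariant subspace of dimension $d\le S$, on which the shift has only eigenvalues of $A$. By Beurling's theorem, this subspace is $\mathcal H_B$ for a Blaschke product of degree $d$, and the eigenvalues of the shift on it are the $a_j$, see \cite{GMR}. In the diagonal case, the space is spanned by the independent functions $1/(1-a_jz)$.
\end{proof}

On the circle $|B|=1$, and the group delay $\Lambda$ of this all-pass filter satisfies
\begin{equation}\label{delay}
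B'=i\Lambda B,\qquad \Lambda=\sum_{j=1}^dP_{a_j},\qquad \sum_{j\ge0} j|\hat B(j)|^2=\int\Lambda\,d\sigma=d\le S .
\end{equation}

\subsection{Memory function and optimal recall}

\begin{definition}
The memory function of the network \eqref{net} is
\[
M(k)=1-\min_{c\in\C^S}\E|c^\top x_n-u_{n-k}|^2,\qquad k\ge0 .
\]
We denote by $M^*_\C(S,K)$ the supremum of $M(K)$ over all networks of dimension at most $S$. The suprema $M^*_\R(S,K)$ and $M^*_+(S,K)$ are restricted to matrices $A$ with eigenvalues in $(-1,1)$ and in $[0,1)$, respectively.
\end{definition}

For $S>K$, a shift register shows that the three suprema equal $1$. For real $A$ and $b$ the optimal $c$ can be taken real.

\begin{Rk}
We assume neither that $A$ is diagonalizable nor that $b$ and $c$ are bounded. The class defining $M^*_\R$ includes symmetric reservoirs, stacks of linear layers with real eigenvalues, and time-invariant networks built on the triangular HiPPO-LegS matrix \cite{HiPPO,S4}. A complex mode of which one reads only the real part counts as two states.
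\end{Rk}

\section{Main tools}\label{Tools}

\subsection{A two-sided estimate}

The first lemma eliminates the readout.

\begin{Lem}\label{twosided}
For every network and every $k\ge0$,
\begin{equation}\label{sandwich}
\|(\phi B)_{\le k}\|^2\le 1-M(k)\le\|\phi\,B_{\le k}\|^2 .
\end{equation}
In particular, $M(k)=\|B_{>k}\|^2$ for white noise. In general,
\begin{equation}\label{markov}
M(k)\le\frac{S\|\Gamma\|_\infty+\sum_j j|\hat\phi(j)|^2}{k+1}.
\end{equation}
\end{Lem}

\begin{proof}
A function $H\in H^2$ belongs to $\mathcal H_B$ if and only if $B\bar H\in zH^2$. For such an $H$, we have on the circle
\[
|(z^k-H)\phi|=|\phi B-z^k\phi B\bar H| ,
\]
and $z^k\phi B\bar H$ has only frequencies larger than $k$. The Bessel inequality and \eqref{err} give the left inequality in \eqref{sandwich}.

For the right one, take $H=z^k-Bz^k\overline{B_{\le k}}$. It lies in $H^2$ and $B\bar H=\bar z^kB_{>k}\in zH^2$, so that $H\in\mathcal H_B$. Moreover, $|H-z^k|=|B_{\le k}|$.

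Finally, for a polynomial $\psi$, differentiating $\psi B$ gives
\[
\sum_j j|\widehat{\psi B}(j)|^2=\int|\psi|^2\Lambda\,d\sigma+\sum_jj|\hat\psi(j)|^2 .
\]
By Fatou's lemma, this holds for $\psi=\phi$ with $\le$ in place of equality. Since $M(k)\le\|(\phi B)_{>k}\|^2$, Markov's inequality gives \eqref{markov}.
\end{proof}

The white noise case of \eqref{markov} is the bound of \cite{FOB}. It also follows from the two properties proved in \cite{Jaeger}.

\subsection{The spectrogram of the all-pass filter}

Fix integers $K,L\ge1$ and let $D_L(\theta)=L^{-1/2}\sum_{l=0}^{L-1}e^{il\theta}$. The Fourier coefficients of the function $\vartheta\mapsto B(e^{i\vartheta})D_L(\theta-\vartheta)$ are
\[
F_j(\theta)=L^{-1/2}\sum_{l=0}^{L-1}\hat B(j+l)e^{il\theta},\qquad j\in\mathbb Z .
\]
Since $|B|=1$, we have $\sum_j|F_j(\theta)|^2=1$ for every $\theta$. We can therefore define probability measures on $\R$ and on $\T\times\R$ by
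\[
p_\theta=\sum_j|F_j(\theta)|^2\delta_{j/K},\qquad \mu_K(d\theta,dt)=\sigma(d\theta)\,p_\theta(dt).
\]
They are supported in $t\ge-L/K$. The identity $\int|F_j|^2d\sigma=L^{-1}\sum_{l=0}^{L-1}|\hat B(j+l)|^2$ and \eqref{delay} give
\begin{equation}\label{moments}
\int \max(t,0)\,d\mu_K\le\frac SK,\qquad \mu_K(t>1)\le\|B_{>K}\|^2 .
\end{equation}
Let $\mathcal P_\alpha$ be the set of probability measures $\mu$ on $\T\times[0,\infty)$ with first marginal $\sigma$ and $\int t\,d\mu\le\alpha$.

\begin{Lem}\label{limit}
Consider networks of dimension $S_K$, where $K\to\infty$ and $\limsup S_K/K\le\alpha$. Let $M_K$ be their memory functions and take $L=\lfloor\sqrt K\rfloor$. A subsequence of $(\mu_K)$ converges weakly to some $\mu\in\mathcal P_\alpha$. Along any such subsequence, if $k/K\to\tau>0$, then
\[
\limsup M_K(k)\le\int_{t\ge\tau}\Gamma(\theta)\,d\mu(\theta,t).
\]
If in addition $\mu(t=\tau)=0$, then $M_K(k)$ converges to this integral.
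\end{Lem}

\begin{proof}
Tightness and the properties of $\mu$ follow from \eqref{moments}. For a real $\chi\in C_c^\infty(\R)$, set $T_\chi f=\sum_j\chi(j/K)\hat f(j)z^j$. We claim that, for every $\psi\in H^2$,
\begin{equation}\label{wigner}
\lim\|T_\chi(\psi B)\|^2=\lim\|\psi\,T_\chi B\|^2=\int|\psi(\theta)|^2\chi(t)^2d\mu .
\end{equation}
If $\psi$ is a polynomial, then $\|T_\chi(\psi B)-\psi T_\chi B\|=O(1/K)$. For a fixed integer $n$,
\begin{align*}
\int z^n|T_\chi B|^2d\sigma&=\sum_j\chi\Big(\frac jK\Big)\chi\Big(\frac{j+n}K\Big)\hat B(j)\overline{\hat B(j+n)},\\
\int z^n\chi^2d\mu_K&=\frac1L\sum_{l:\ 0\le l,\,l+n<L}\ \sum_j\chi\Big(\frac{j-l}K\Big)^2\hat B(j)\overline{\hat B(j+n)} .
\end{align*}
By the Cauchy--Schwarz inequality, these two quantities differ by $O(1/L+L/K)$. This proves \eqref{wigner} for polynomials.

Next, writing $\chi(t)=\int g(s)e^{ist}ds$ with $g\in L^1(\R)$ shows that $T_\chi B$ is an average of rotations of $B$, so that $\|T_\chi B\|_\infty\le\|g\|_{L^1}$. The square roots of the three expressions in \eqref{wigner} are thus Lipschitz functions of $\psi\in H^2$, uniformly in $K$. The claim follows by density.

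Fix a small $\eps>0$ and choose $0\le\chi\le1$ equal to $1$ on $[0,\tau-2\eps]$ and to $0$ on $[\tau-\eps,\infty)$. For large $K$, Lemma~\ref{twosided} gives $1-M_K(k)\ge\|T_\chi(\phi B)\|^2$. Using \eqref{wigner} and $\int\Gamma d\mu=1$, and letting $\eps\to0$, we obtain the upper bound.

For the converse, choose $0\le\chi_1\le1$ equal to $1$ on $[\tau-2\eps,\tau+\eps]$ and supported in $[\tau-3\eps,\tau+3\eps]$. For large $K$,
\[
\sqrt{1-M_K(k)}\le\|\phi B_{\le k}\|\le\|\phi\,T_\chi B\|+\|\phi\|_\infty\|T_{\chi_1}B\| .
\]
By \eqref{wigner}, the limit of the right-hand side is at most
\[
\Big(\int_{t<\tau}\Gamma d\mu\Big)^{1/2}+\|\phi\|_\infty\,\mu(|t-\tau|\le3\eps)^{1/2}.
\]
If $\mu(t=\tau)=0$, the last term vanishes as $\eps\to0$.
\end{proof}

When the group delay varies slowly, it determines the spectrogram.

\begin{Lem}\label{slow}
Consider a sequence of networks, with $L\to\infty$ and $L/K\to0$. Let $\theta_K\in\T$, $\ell\ge0$ and $\delta_K>0$ satisfy
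\[
L\delta_K\to\infty,\qquad \sup_{|\vartheta-\theta_K|\le\delta_K}|\Lambda(\vartheta)/K-\ell|\to0 .
\]
Then $p_{\theta_K}$ converges weakly to the Dirac mass at $\ell$.
\end{Lem}

\begin{proof}
Fix $s\in\R$. By Parseval's identity and the bound $\|D_L(\cdot-s/K)-D_L\|\le|s|L/K$,
\[
\int e^{ist}p_{\theta_K}(dt)=\int\exp\Big(i\int_\vartheta^{\vartheta+s/K}\Lambda\Big)\,|D_L(\theta_K-\vartheta)|^2\,\sigma(d\vartheta)+o(1).
\]
The Fej\'er kernel $|D_L|^2$ has mass $O(1/(L\delta_K))$ outside $[-\delta_K/2,\delta_K/2]$. For $|\vartheta-\theta_K|\le\delta_K/2$, the exponential tends to $e^{is\ell}$ uniformly, because $K\delta_K\to\infty$. L\'evy's continuity theorem gives the result.
\end{proof}

For a function $\ell\ge0$ on $\T$, let $\mu^\ell$ be the image of $\sigma$ under $\theta\mapsto(\theta,\ell(\theta))$. Take $L=\lfloor\sqrt K\rfloor$ and $\delta_K=K^{-1/4}$. Lemma~\ref{slow} and dominated convergence show that
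\begin{equation}\label{graph}
\Lambda/K\to\ell\ \text{ locally uniformly on an open set of full measure}\quad\Longrightarrow\quad\mu_K\to\mu^\ell .
\end{equation}

\subsection{An inequality for real poles}

For $\theta_1,\theta_2\ge0$, define the union of arcs
\[
E(\theta_1,\theta_2)=\{|\theta|\le\theta_1\}\cup\{|\theta-\pi|\le\theta_2\}.
\]
The kernel $P_a(\theta)$ is continuous in $(a,\theta)\in[-1,1]\times(\T\setminus\{0,\pi\})$, and it vanishes there for $a=\pm1$.

\begin{Lem}\label{arcs}
\begin{enumerate}
\item[(i)] Let $\nu$ be a positive measure on $[-1,1]$ of mass at most $\alpha<1$, and let $\ell=\int P_a\,\nu(da)$. Then $\{\ell\ge1\}\subset E(\theta_1,\theta_2)$ for some $\theta_1,\theta_2\ge0$ with $\theta_1+\theta_2=\arcsin\alpha$. If $\nu$ is supported in $[0,1]$, one can take $\theta_2=0$.
\item[(ii)] Let $\theta_1>0$, $\theta_2\ge0$ and $\theta_1+\theta_2<\pi/2$. There is a positive measure $\nu$ on $(-1,1)$, with at most two atoms and mass $\sin(\theta_1+\theta_2)$, such that $\{\ell>1\}$ and $\{\ell\ge1\}$ both equal $E(\theta_1,\theta_2)$ up to a finite set. If $\theta_2=0$, it is supported in $(0,1)$.
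\end{enumerate}
\end{Lem}

\begin{proof}
For $|a|<1$ and $0<\theta<\pi$, put $\beta=(1-a)/(1+a)$ and $\omega=\tan(\theta/2)$. Then
\begin{equation}\label{onearc}
\sin\theta\,P_a(\theta)=\frac{2\beta\omega}{\beta^2+\omega^2}\le1 .
\end{equation}
Let $\theta_1,\theta_2>0$ with $\Theta=\theta_1+\theta_2<\pi$. Set $\omega_1=\tan(\theta_1/2)<\omega_2=\cot(\theta_2/2)$ and $y=\beta+\omega_1\omega_2/\beta$. Adding two instances of the identity in \eqref{onearc} gives
\begin{equation}\label{twoarcs}
\sin\theta_1P_a(\theta_1)+\sin\theta_2P_a(\pi-\theta_2)
=\frac{2(\omega_1+\omega_2)y}{y^2+(\omega_2-\omega_1)^2}
\le\frac{\omega_2+\omega_1}{\omega_2-\omega_1}
=\frac{\sin\theta_1+\sin\theta_2}{\sin\Theta},
\end{equation}
with equality if and only if $y=\omega_2-\omega_1$.

(i) The function $\ell$ is even, convex as a function of $\cos\theta$, and has mean at most $\alpha<1$. Hence $\{\ell<1\}\cap(0,\pi)$ is a nonempty interval $(\vartheta_1,\pi-\vartheta_2)$.

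Let $0\le\theta_i\le\vartheta_i$ with $\Theta>0$. If both $\theta_i$ are positive, then $\ell(\theta_1)\ge1$ and $\ell(\pi-\theta_2)\ge1$, and integrating \eqref{twoarcs} against $\nu$ gives $\sin\Theta\le\alpha$. If one of them is zero, \eqref{onearc} gives the same inequality. In particular $\Theta$ cannot equal $\pi/2$, and so $\vartheta_1+\vartheta_2\le\arcsin\alpha$. It remains to enlarge the first arc if necessary. When $\nu$ is supported in $[0,1]$, $\ell$ is nonincreasing on $(0,\pi)$, so that $\vartheta_2=0$.

(ii) If $\theta_2=0$, take the $a\in(0,1)$ with $\beta=\tan(\theta_1/2)$, and $\nu=\sin\theta_1\,\delta_a$. Then $\ell$ is strictly decreasing on $(0,\pi)$ and $\ell(\theta_1)=1$.

If $\theta_2>0$, the equality condition in \eqref{twoarcs} reads
\[
\beta^2-(\omega_2-\omega_1)\beta+\omega_1\omega_2=0 .
\]
This quadratic is positive at $0$. It is negative at $1$, because $(\omega_2-\omega_1)/(1+\omega_1\omega_2)=\cot(\Theta/2)>1$. Its roots thus correspond to points $a_+\in(0,1)$ and $a_-\in(-1,0)$. Put $\xi=\cos\theta$ and $\xi_\pm=(1+a_\pm^2)/(2a_\pm)$, so that $\xi_-<-1<1<\xi_+$, and define
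\[
\ell=1+\frac{(\xi-\cos\theta_1)(\xi+\cos\theta_2)}{(\xi_+-\xi)(\xi-\xi_-)} .
\]
This rational function of $\xi$ vanishes at infinity. Its partial fraction expansion is a combination of $1/(\xi_+-\xi)$ and $1/(\xi-\xi_-)$ with positive coefficients. Hence $\ell=\nu_+P_{a_+}+\nu_-P_{a_-}$ with $\nu_\pm>0$.

The level sets of $\ell$ are as claimed, and $\ell(\theta_1)=\ell(\pi-\theta_2)=1$. Since equality holds in \eqref{twoarcs} for both atoms, $\nu_++\nu_-=\sin\Theta$.
\end{proof}

\section{Memory Analysis}\label{Results}

\subsection{Main results}

The first theorem describes all limiting memory curves. For $\mu\in\mathcal P_\alpha$, we say that a sequence of networks \emph{has profile $\mu$} if
\[
M_K(\lfloor\tau K\rfloor)\longrightarrow\int_{t>\tau}\Gamma(\theta)\,d\mu(\theta,t)
\]
for every $\tau>0$ such that $\mu(t=\tau)=0$.

\begin{thm}\label{ThCurves}
Let $\alpha>0$. Every sequence of networks with $\limsup S_K/K\le\alpha$ has a subsequence with a profile $\mu\in\mathcal P_\alpha$. Conversely, every $\mu\in\mathcal P_\alpha$ is the profile of a sequence of real networks with distinct eigenvalues and $S_K\le\alpha K$.
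\end{thm}

\begin{Rk}
One can read $t$ as the memory depth given to the frequency $\theta$, in units of $K$. The only constraint is that the mean depth be at most $\alpha$. For white noise, the limiting curves are exactly the nonincreasing functions from $(0,\infty)$ to $[0,1]$ with integral at most $\alpha$, up to their values at jumps. The necessary conditions of \cite{Jaeger} are therefore sufficient in the limit.
\end{Rk}

\begin{thm}\label{ThRecall}
Let $K\to\infty$ and $S/K\to\alpha\in(0,1)$. Then
\begin{align}
M^*_\C(S,K)&\longrightarrow\max_{\sigma(E)=\alpha}\int_E\Gamma\,d\sigma,\label{complex}\\
M^*_\R(S,K)&\longrightarrow\max_{\substack{\theta_1,\theta_2\ge0\\ \theta_1+\theta_2=\arcsin\alpha}}\int_{E(\theta_1,\theta_2)}\Gamma\,d\sigma,\label{real}\\
M^*_+(S,K)&\longrightarrow\int_{|\theta|\le\arcsin\alpha}\Gamma\,d\sigma.\label{positive}
\end{align}
The three limits are unchanged if one admits only real networks with distinct eigenvalues. For white noise they equal $\alpha$, $\arcsin(\alpha)/\pi$ and $\arcsin(\alpha)/\pi$.
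\end{thm}

\begin{Rk}
For white noise, the limit of $M^*_\R$ is discontinuous in $\alpha$. It stays below $1/2$ for $\alpha<1$ and equals $1$ for $\alpha>1$.
\end{Rk}

The next theorem treats the regime $1\ll S\ll K$ of \cite{FOB}, in which the limits above vanish.

\begin{thm}\label{ThSmall}
For white noise, if $S\to\infty$ and $S/K\to0$, then
\[
M^*_\C(S,K)\sim\frac SK,\qquad M^*_\R(S,K)\sim M^*_+(S,K)\sim\frac{S}{\pi K}.
\]
\end{thm}

Finally, time-invariant networks are asymptotically optimal among all linear ones.

\begin{Pp}\label{LTV}
Let $x_n=A_nx_{n-1}+b_nu_n\in\C^S$ and $y_n=c_n^\top x_n$ for $n\ge1$, with deterministic coefficients and a square integrable $x_0$. If $K\to\infty$ and $S/K\to\alpha\in(0,1)$, then, uniformly over all such systems,
\[
\frac1K\sum_{n=K+1}^{2K}\E|y_n-u_{n-K}|^2\ge1-\max_{\sigma(E)=\alpha}\int_E\Gamma\,d\sigma-o(1).
\]
\end{Pp}

\subsection{Proof of Theorem \ref{ThCurves}}

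The first assertion is contained in Lemma~\ref{limit}. For the converse, we may assume that $\mu$ is invariant under $\theta\mapsto-\theta$, because $\Gamma$ is even.

Call a measure \emph{realizable} if it is the weak limit of $\mu_K$ for a sequence of real networks with distinct eigenvalues and $S_K\le\alpha K$. By Lemma~\ref{limit}, it suffices to prove that $\mu$ is realizable. A diagonal argument shows that weak limits of realizable measures are realizable.

\emph{Step 1: graphs.} Let $\ell\ge0$ be even with $\int\ell\,d\sigma\le\alpha$, and fix $0<r<1$. Choose $\lfloor K\int_0^\pi\ell\,d\sigma\rfloor$ distinct points of $(0,\pi)$ at equally spaced quantiles of $\ell\,d\sigma$, and add their negatives. We obtain at most $\alpha K$ points $\theta_j$, and $K^{-1}\sum_j\delta_{\theta_j}$ converges weakly to $\ell\,d\sigma$.

Take the diagonal network of Lemma~\ref{model} with $a_j=re^{-i\theta_j}$. It is real, and
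\[
\frac{\Lambda(\theta)}K=\frac1K\sum_jP_r(\theta-\theta_j)\longrightarrow(P_r*\ell)(\theta)
\]
uniformly. By \eqref{graph}, $\mu^{P_r*\ell}$ is realizable. As $r\to1$, $P_r*\ell\to\ell$ in $L^1$, so $\mu^\ell$ is realizable too.

\emph{Step 2: general measures.} Divide $(0,\pi)$ into $n$ equal arcs. On each arc $I$, let $\ell_n$ be the quantile function of the law of $t$ under $\mu(\,\cdot\mid\theta\in I)$, rescaled to $I$. Extend $\ell_n$ to an even function. Then $\mu^{\ell_n}$ and $\mu$ agree on every set $I\times J$ with $J$ Borel, and on its mirror image. Consequently $\int\ell_n\,d\sigma\le\alpha$ and $\mu^{\ell_n}\to\mu$. By Step~1, $\mu$ is realizable. \qed

\subsection{Proof of Theorem \ref{ThRecall}}

\emph{Step 1: arbitrary eigenvalues.} Take nearly optimal networks and a subsequence as in Lemma~\ref{limit}. Let $w(\theta)\in[0,1]$ be the conditional probability, under $\mu$, of $\{t\ge1\}$ given $\theta$. Markov's inequality gives $\int w\,d\sigma\le\alpha$, and therefore
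\[
\limsup M_K(K)\le\int\Gamma w\,d\sigma\le\max_{\sigma(E)=\alpha}\int_E\Gamma\,d\sigma .
\]
For the converse, let $0<\alpha'<\alpha''<\alpha$, and let $E$ be an even set of measure $\alpha'$ that maximizes $\int_E\Gamma\,d\sigma$. Apply Theorem~\ref{ThCurves} to $\mu^\ell\in\mathcal P_{\alpha''}$, where $\ell=(\alpha''/\alpha')\mathbf 1_E$. This gives networks of dimension at most $\alpha''K$ with $M_K(K)\to\int_E\Gamma\,d\sigma$. Letting $\alpha'\to\alpha$ proves \eqref{complex}.

\emph{Step 2: upper bounds for real eigenvalues.} Take nearly optimal networks in the class considered. Along a subsequence, $K^{-1}\sum_j\delta_{a_j}$ converges weakly to a measure $\nu$ of mass at most $\alpha$ on $[-1,1]$, or on $[0,1]$ in the case of $M^*_+$. Then $\Lambda/K\to\ell=\int P_a\,\nu(da)$ locally uniformly on $\T\setminus\{0,\pi\}$. By \eqref{graph} and Lemma~\ref{limit},
\[
\limsup M_K(K)\le\int_{\ell\ge1}\Gamma\,d\sigma .
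\]
Lemma~\ref{arcs}(i) gives the upper bounds in \eqref{real} and \eqref{positive}.

\emph{Step 3: attainment.} Let $\theta_1>0$, $\theta_2\ge0$ and $\theta_1+\theta_2<\arcsin\alpha$, and take the measure $\nu$ of Lemma~\ref{arcs}(ii). For each atom $a$ of $\nu$, place $\lfloor K\nu(\{a\})\rfloor$ distinct real eigenvalues within distance $1/K$ of $a$. For large $K$, this diagonal network has dimension at most $S$. Moreover $\Lambda/K\to\ell$ uniformly and $\sigma(\ell=1)=0$. Hence
\[
M_K(K)\longrightarrow\int_{E(\theta_1,\theta_2)}\Gamma\,d\sigma .
\]
The eigenvalues are positive if $\theta_2=0$. Since the last integral is continuous in $(\theta_1,\theta_2)$, we obtain \eqref{real} and \eqref{positive}. \qed

\subsection{Proof of Theorem \ref{ThSmall}}

Here $\alpha=S/K\to0$ and $M(K)=\|B_{>K}\|^2$. The upper bound for $M^*_\C$ is \eqref{markov}.

\emph{Step 1: constructions.} Take $S$ distinct eigenvalues $a_j=e^{-\alpha w_j}$, with the $w_j$ in a fixed compact subset of $\{\operatorname{Re}w>0\}$. Uniformly for bounded $v$,
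\[
\frac{\Lambda(\alpha v)}K=\frac1S\sum_{j=1}^S\frac{2\operatorname{Re}w_j}{|w_j-iv|^2}+o(1).
\]
Suppose that the right-hand side converges locally uniformly to a function $\ell(v)$. Apply Lemma~\ref{slow} with $L=\lfloor K/\sqrt S\rfloor$, $\theta_K=\alpha v$ and $\delta_K=\alpha S^{-1/4}$. It shows that $p_{\alpha v}((1,\infty))\to1$ whenever $\ell(v)>1$. The second inequality in \eqref{moments} and Fatou's lemma give
\[
\liminf\frac{M(K)}\alpha\ge\frac1{2\pi}\,\big|\{v\in\R:\ \ell(v)>1\}\big| .
\]

For $M^*_\C$, let $w_j=\kappa+iv_j$, with $\kappa>0$ and the $v_j$ equally spaced in $[-V,V]$, where $V<\pi$. Then
\[
\ell(v)=\frac1{2V}\int_{-V}^V\frac{2\kappa\,dv'}{\kappa^2+(v-v')^2},
\]
which tends to $\pi/V>1$ for $|v|<V$ as $\kappa\to0$. Letting $\kappa\to0$ and then $V\to\pi$ gives $\liminf M^*_\C/\alpha\ge1$.

For $M^*_+$, take distinct real $w_j$ within distance $1/S$ of $1-\kappa$, where $0<\kappa<1$. Then $\ell(v)>1$ exactly when $|v|<\sqrt{1-\kappa^2}$. Letting $\kappa\to0$ gives $\liminf M^*_+/\alpha\ge1/\pi$.

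\emph{Step 2: bounds on the group delay.} Suppose now that the $a_j$ are real, with $S_+$ of them nonnegative and $S_-$ negative. For $|\theta|\le\pi/2$, we have $P_a(\theta)\le1$ if $a<0$, and $P_a(\theta)\le1/|\sin\theta|\le1/|\theta|+1$ in any case, by \eqref{onearc}. Thus
\begin{equation}\label{Lbound}
\Lambda(\theta)\le\frac{S_+}{|\theta|}+2S\quad\text{for }|\theta|\le\frac\pi2,\qquad
\Lambda(\theta)\le\frac{S_-}{|\theta-\pi|}+2S\quad\text{for }|\theta-\pi|\le\frac\pi2 ,
\end{equation}
the second bound being obtained by symmetry. Moreover, $P_a=\operatorname{Re}\frac2{1-az}-1$ and $|1-az|\ge|\sin\theta|$, so that
\begin{equation}\label{Lder}
|\Lambda^{(q)}(\theta)|\le C_q\,S\,|\sin\theta|^{-q-1},\qquad q\ge0 .
\end{equation}

\emph{Step 3: upper bound for $M^*_\R$.} Fix $\eps\in(0,1)$ and an integer $n\ge1$. Put $\theta_\pm=(S_\pm+\eps S)/K\le2\alpha$. Choose a smooth $0\le\eta\le1$ that vanishes on $E(\theta_+,\theta_-)$, equals $1$ outside $E(\theta_++\eps\alpha,\theta_-+\eps\alpha)$, and satisfies $|\eta^{(q)}|\le C_q(\eps\alpha)^{-q}$. Then
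\[
\sqrt{M(K)}\le\|1-\eta\|+K^{-n}\|(\eta B)^{(n)}\|,\qquad \|1-\eta\|^2\le(1+4\eps)\frac\alpha\pi .
\]
We have $(\eta B)^{(n)}=B\,(\partial_\theta+i\Lambda)^n\eta$. Apart from the term $(i\Lambda)^n\eta$, this expands into products
\[
\eta^{(q_0)}\Lambda^{(q_1)}\cdots\Lambda^{(q_r)},\qquad r\le n-1,\qquad q_0+\sum_{j=1}^r(q_j+1)=n .
\]
The derivatives of $\eta$ are supported where $|\sin\theta|\le3\alpha$. By \eqref{Lder}, each product is therefore bounded by $C_{n,\eps}S^{n-1}|\sin\theta|^{-n}$. Each is supported at distance at least $\eps\alpha$ from $\{0,\pi\}$. Their total contribution to $K^{-n}\|(\eta B)^{(n)}\|$ is thus $O(\sqrt\alpha/S)=o(\sqrt\alpha)$.

For the remaining term, \eqref{Lbound} and Minkowski's inequality in $L^{2n}(\sigma)$, applied on each half of the circle, give
\[
\|\eta\,(\Lambda/K)^n\|^2\le2\bigg[\Big(\frac{2\alpha}{\pi(2n-1)}\Big)^{1/2n}+2\alpha\bigg]^{2n}=(1+o(1))\frac{4\alpha}{\pi(2n-1)} .
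\]
All these estimates are uniform over the networks, so that
\[
\limsup\sqrt{\frac{M^*_\R}\alpha}\le\sqrt{\frac{1+4\eps}\pi}+\sqrt{\frac4{\pi(2n-1)}} .
\]
We let $\eps\to0$ and $n\to\infty$. Since $M^*_+\le M^*_\R$, the proof is complete. \qed

\subsection{Proof of Proposition \ref{LTV}}

The Wold decomposition in reversed time gives $u_n=\sum_{j\ge0}\hat\phi(j)e_{n+j}$, where $(e_n)$ is orthonormal, and $(e_n)_{n>K}$ and $(u_n)_{n>K}$ have the same closed span. Project onto the orthogonal complement of this span.

The vector $(u_1,\dots,u_K)^\top$ becomes $T(e_1,\dots,e_K)^\top$, where $T=(\hat\phi(j-i))_{i,j=1}^K$. For $n>K$, the output $y_n$ is a linear combination of the coordinates of $x_K$ and of $u_{K+1},\dots,u_n$. The projections of all these outputs therefore lie in one space of dimension at most $S$. By the Eckart--Young theorem,
\[
\sum_{n=K+1}^{2K}\E|y_n-u_{n-K}|^2\ge\sum_{j>S}s_j(T)^2 ,
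\]
where $s_1(T)\ge s_2(T)\ge\dots$ are the singular values of $T$.

The Avram--Parter theorem \cite{Avram,Parter} states that, for bounded $\phi$ and continuous $f$, $K^{-1}\sum_jf(s_j(T))\to\int f(|\phi|)\,d\sigma$. Hence $K^{-1}\sum_{j>S}s_j(T)^2$ converges to the minimum of $\int_{\T\setminus E}\Gamma\,d\sigma$ over the sets with $\sigma(E)=\alpha$. \qed

\section{Example}\label{Example}

Consider the autoregressive input $\E\,u_nu_{n+k}=\rho^{|k|}$ with $0\le\rho<1$, which is the case studied in \cite{FOB}. Its density is $\Gamma=P_\rho$, and \eqref{markov} becomes
\[
M(K)\le\frac1{K+1}\Big(\frac{1+\rho}{1-\rho}\,S+\frac{\rho^2}{1-\rho^2}\Big).
\]
Since $\Gamma$ is nonincreasing on $(0,\pi)$, the best sets in Theorem~\ref{ThRecall} are arcs centred at $0$. We obtain
\[
\lim M^*_\C=\frac2\pi\arctan\Big(\frac{1+\rho}{1-\rho}\tan\frac{\pi\alpha}2\Big),\qquad
\lim M^*_\R=\frac2\pi\arctan\Big(\frac{1+\rho}{1-\rho}\cdot\frac{\alpha}{1+\sqrt{1-\alpha^2}}\Big).
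\]
The slope of the first limit at $\alpha=0$ shows that the coefficient $(1+\rho)/(1-\rho)$ in the bound is optimal. Table~\ref{tab} lists some values. For $\rho=0.8$, recalling $90\%$ of the variance takes about $0.39K$ states with complex eigenvalues, and $0.94K$ states with real ones.

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{$\rho=0$} & \multicolumn{2}{c}{$\rho=0.8$}\\
$S/K$ & complex & real & complex & real\\ \hline
0.25 & 0.250 & 0.080 & 0.833 & 0.542\\
0.50 & 0.500 & 0.167 & 0.930 & 0.750\\
0.90 & 0.900 & 0.356 & 0.989 & 0.888
\end{tabular}
\caption{Limit of the optimal recalled fraction of the variance.}\label{tab}
\end{table}

The proofs also describe nearly optimal networks for this input. With complex eigenvalues, one spreads them along an arc close to the unit circle, with angular spacing slightly below $2\pi/K$. The group delay then just exceeds $K$ on the corresponding band. The filters of \cite{FOB} use the spacing $\pi/K$, which covers a band half as wide and accounts for their factor $1/2$. With real eigenvalues, one clusters them all near the single point $\sqrt{1-\alpha^2}/(1+\alpha)$.

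\section{Conclusion and future works}

We have found the asymptotically exact recall of linear recurrent networks with complex, real and nonnegative eigenvalues, and we have characterized their limiting memory curves. The upper bounds hold whatever the size of the parameters, so the loss caused by real eigenvalues is a loss of capacity that remains in exact arithmetic.

Several questions are left open. We have not described the transition of $M^*_\R$ when $K-S$ is positive and $o(K)$. Our constructions do not control the norm of the readout, and the trade-off with state noise remains to be quantified. Gates that depend on the input make the recurrence nonlinear and are outside the scope of Proposition~\ref{LTV}.

\end{document}
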